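# Solitons of the coupled Schrödinger–Korteweg–de Vries system beyond the weak-feedback and adiabatic approximations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a high-frequency (HF) wave obeying the linear Schrödinger equation, coupled in Zakharov's manner to a low-frequency (LF) wave obeying the Korteweg–de Vries (KdV) equation with nonlinearity β and dispersion γ. For general γ/β, Gromov and Malomed found two approximate soliton families, a supersonic and a subsonic one. We treat both without approximation. The supersonic family is continued to a global two-parameter family of exact solitons for every γ/β, and a sharp existence interval is obtained. The key fact is that the LF field remains a strictly convex or concave function of the HF intensity. For $1-1/\sqrt2<\gamma/\beta<1$, the family contains solitons of every positive velocity and every HF norm. For γ > β and for γ ≤ β/26, its HF amplitude at a given velocity is bounded. Single-hump subsonic solitons do not exist at all for γ > β. For γ < β, at a fixed scaled velocity, they exist only for a discrete set of ratios β/γ. This set is infinite, except possibly at isolated velocities.

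**A long wave can trap a packet of short waves and carry it along. If the packet is weak, the pair is a KdV soliton holding a linear bound state. A strong packet reshapes its own trap, and explicit solutions are then known only under special relations between the parameters. We show that one geometrical property of the weakly loaded soliton survives finite loading, and use it to follow the solitons to the end of their family. Pairs slower than sound resonate with linear long waves. We prove that, for a single hump, this resonance cannot be cancelled when dispersion dominates, and that it is cancelled infinitely often as the nonlinearity grows.**

## 1. Introduction

The linear Schrödinger (LS) equation coupled to the KdV equation models Langmuir and ion-acoustic waves in plasmas, excitations of molecular chains, and surface and internal waves in fluids [1–3]. Gromov and Malomed [3] studied its solitons for arbitrary γ/β. They obtained a supersonic family by treating the HF feedback as weak, and a subsonic family by a quasi-adiabatic approximation.

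The closest exact results are of three kinds.

(i) Closed-form solutions exist under constraints on the parameters. They include the Davydov–Scott (DS) soliton at γ = β [2], a one-parameter sech² family [3], and the families found in Refs. [1,4,5].

(ii) Variational methods give solitons of related systems whose kinetic energy is definite [6].

(iii) Hornick and Pelinovsky [7] established local bifurcations of coupled solitons from the KdV soliton. They also treat the definite case, which corresponds to ε < 0 below, and their HF component is small.

The model of Ref. [3] has ε > 0 and an indefinite kinetic energy. To our knowledge, no large-amplitude existence theorem for its two-parameter family has been available at γ ≠ β.

Subsonic solitons are embedded solitons [8]. Sequences of such states were found numerically and by a formal WKB argument in a second-harmonic model [9], and rigorously in singular limits of fifth-order KdV equations [10–12]. These works are the closest precedents for subsection 4.3. We also borrow the device of taking a field as the independent variable, used in Refs. [5,13].

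The equations are reduced in Section 2. Supersonic solitons are constructed in Section 3, and subsonic ones are analyzed in Section 4. Section 5 concludes the paper. All results are analytical.

## 2. The coupled LS-KdV equations and their reduced form

The system is

$$2iU_t-U_{\xi\xi}+2nU=0,\qquad 2n_t-6\beta(n^2)_\xi+\gamma n_{\xi\xi\xi}=-\varepsilon(|U|^2)_\xi, \tag{1}$$

with β, γ, ε > 0. We substitute

$$U=A\psi(x)e^{-iV\xi-i\Omega t},\qquad n=-\tfrac D2\,u(x),\qquad x=\sqrt D\,(\xi-Vt),$$

with real ψ, and put $\Lambda=2\Omega+V^2$. Localized profiles satisfy

$$\psi''=(\lambda-u)\psi,\qquad u''=cu-au^2+\mu\psi^2, \tag{2}$$

$$a=\frac{3\beta}{\gamma},\qquad \lambda=\frac\Lambda D,\qquad c=\frac{2V}{\gamma D},\qquad \mu=\frac{2\varepsilon A^2}{\gamma D^2}. \tag{3}$$

A *soliton* is a solution with λ > 0, ψ ≢ 0, and ψ, u → 0 as x → ±∞. The scale D > 0 is free, so a one-parameter family for Eqs. (2) gives a two-parameter family for Eqs. (1).

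Let $\rho=\psi^2$ and $p=-\psi'/\psi$. Solitons obey the first integral

$$K\equiv\tfrac12u'^2-\tfrac c2u^2+\tfrac a3u^3=\mu\left[\psi'^2+(u-\lambda)\rho\right]=\mu\rho p'. \tag{4}$$

On a half-line where ρ is strictly monotone, write $u=f(\rho)$ and $\bar f(\rho)=\int_0^1f(s\rho)\,ds$. Since $d(\psi'^2)/d\rho=\lambda-f$,

$$p^2=\lambda-\bar f,\qquad p'=f-\bar f. \tag{5}$$

The LF equation becomes

$$4Pf_{\rho\rho}+2P_\rho f_\rho=cf-af^2+\mu\rho,\qquad P\equiv\tfrac14\rho'^2=\rho^2(\lambda-\bar f). \tag{6}$$

Two explicit solutions will be needed. For a = 3, the DS soliton is $u=2\lambda\,\mathrm{sech}^2(\sqrt\lambda x)$, $\mu\rho=(4\lambda-c)u$, so that f is linear. For μ = 0 and any a, there is the zero-feedback state underlying the approximation of Ref. [3]:

$$u_0=\mathrm{sech}^2\kappa x,\qquad \psi_0=\mathrm{sech}^k\kappa x,\qquad c_0=\frac{2a}3,\qquad \lambda_0=\frac k{k+1}. \tag{7}$$

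Here $\kappa^2=a/6$ and $k=\frac12\left(\sqrt{1+8\gamma/\beta}-1\right)$.

## 3. Supersonic solitons with finite feedback

### 3.1. The family of fundamental solitons

Let a ≠ 3 and $\sigma=\mathrm{sgn}(a-3)$. Consider even solitons with $u(0)=\psi(0)=1$, so that $A=\max|U|$ for a single hump and $D=2|n(0)|$. We call such a soliton *fundamental* if

- $0<\lambda<1$, $c>0$ and $\mu\ge0$;
- $\psi>0$, and $\psi'<0$ for $x>0$;
- $\sigma f_{\rho\rho}>0$ on $(0,1]$.

The function f is analytic at ρ = 1, because u and ρ are analytic in $x^2$ and $\rho''(0)=2(\lambda-1)\neq0$. State (7), for which $f=\rho^{1/k}$, is the only fundamental soliton with μ = 0.

A fundamental soliton is determined by the triple (λ, c, μ). Let 𝒞 be the connected component of state (7) in the set of these triples.

**Theorem 1.**

*(i) Let γ > β. A fundamental soliton with A > 0 and prescribed Λ and n(0) < 0 exists if and only if*

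$$\frac{2k}{k+1}<\frac{\Lambda}{|n(0)|}<2 .$$

*The whole interval is realized on 𝒞. The field n is negative everywhere, and A/V is bounded on the family.*

*(ii) Let γ < β. A fundamental soliton with A > 0 and prescribed ΛV and n(0) < 0 exists if and only if*

$$0<\frac{\Lambda V}{n(0)^2}<\frac{4\beta k}{k+1}.$$

*The whole interval is realized on 𝒞. The field n has exactly two zeros and positive tails.*

*(iii) If $1-1/\sqrt2<\gamma/\beta<1$, then 𝒞 yields a soliton for every V > 0 and every HF norm $N=\int|U|^2d\xi>0$. It also yields one for every positive pair (V, A), and for every pair (V, Λ) with $0<V<2\gamma\Lambda/k^2$.*

*(iv) If γ/β ≤ 1/26, then 𝒞 yields a soliton for every pair with $V>2\gamma\Lambda/k^2>0$, while A/V is bounded on the family.*

The proof occupies the rest of this section. We first record three identities. At x = 0, Eqs. (4) and (5) give

$$c=\tfrac{2a}3-2\mu(1-\lambda),\qquad \lambda=\int_0^1f\,d\rho. \tag{8}$$

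Next, integrate Eq. (6) over 0 < ρ < 1. The boundary term $4Pf_\rho=\rho'u'$ vanishes. Also $P_\rho(1)=\lambda-1$ and $P_{\rho\rho}=2(\lambda-f)-\rho f_\rho$. The left side therefore gives

$$-2P_\rho(1)+2\int_0^1 P_{\rho\rho}f\,d\rho=1-2\lambda+4\lambda^2-3\int_0^1 f^2d\rho .$$

The right side gives $c\lambda-a\int f^2d\rho+\mu/2$. Eliminating c, we obtain

$$\left(\frac\mu2-1\right)(1-2\lambda)^2=(a-3)\left(\int_0^1f^2d\rho-\frac23\lambda\right). \tag{9}$$

### 3.2. Preservation of convexity

Differentiating Eq. (6) twice removes the feedback coefficient μ. With $g=f_{\rho\rho}$ and $P_{\rho\rho\rho}=-3f_\rho-\rho g$, we find

$$4Pg_{\rho\rho}+10P_\rho g_\rho+Qg=2(3-a)f_\rho^2,\qquad Q=16(\lambda-f)-10\rho f_\rho-c+2af .$$

In terms of x, this reads

$$g''+4\frac{\rho''}{\rho'}g'+Qg=2(3-a)f_\rho^2. \tag{10}$$

For the tails it is better to use $h=\rho'^2g=u''+(2p-p'/p)u'$. The relations $\rho'=-2p\rho$ and $\rho'''=4(\lambda-u)\rho'-2u'\rho$ turn Eq. (10) into

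$$h''-Bh=2(3-a)u'^2,\qquad B=c-2au-\frac{3u'}p+2\left(\frac{p'}p\right)^2. \tag{11}$$

The right sides of Eqs. (10) and (11) have a fixed sign at any amplitude. This has two consequences.

**Lemma 1.** *An even normalized soliton with μ ≥ 0 is fundamental if it is sufficiently close to a fundamental one, in its parameters and uniformly in x.*

*Proof.* Take R large. On [0, R], the required strict inequalities persist by smooth dependence on the parameters. This includes x = 0, since ρ′/x does not vanish.

On [R, ∞), the functions u and u′ are uniformly small. As λ − u > 0, the decaying solution ψ is positive and decreasing there. By Eq. (5), $p^2-\lambda$ and p′ are small, so B > 0. We now have

$$-(\sigma h)''+B\sigma h\ge0,\qquad \sigma h(R)>0,\qquad h(\infty)=0 .$$

The maximum principle gives σh > 0. ∎

**Lemma 2.** *Let the parameters of a sequence of fundamental solitons converge to (λ, c, μ), with 0 < λ < 1 and c ≥ 0. Then the profiles converge uniformly to a soliton that has all the fundamental properties, except possibly c > 0. If c > 0, the profiles are uniformly $O(e^{-\nu|x|})$ whenever $\nu^2<\min(\lambda,1-\lambda,c/2)$.*

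*Proof.* Compare f with its chord, and with the polygon through (0,0), (ρ, f(ρ)) and (1,1). The area under this polygon is $(f+1-\rho)/2$, so Eq. (8) gives

$$\rho\le f<2\quad(a<3),\qquad -1<f\le\rho\quad(a>3). \tag{12}$$

The function $\bar f$ has the same convexity as f. It satisfies $\bar f(0)=0$, $\bar f(1)=\lambda$ and $\bar f_\rho(1)=1-\lambda$. Bounding it by its chord or by its tangent at ρ = 1, we get

$$p^2\ge m(1-\rho),\qquad \psi\le\mathrm{sech}(\sqrt m\,x),\qquad m=\min(\lambda,1-\lambda). \tag{13}$$

The profiles thus converge locally, with all derivatives, to a global solution satisfying Eqs. (4) and (13). In this solution, ψ is positive and decreasing on x > 0, and σf is bounded and convex. Hence $\ell=u(\infty)$ exists. Equations (2) and (4) require $c\ell=a\ell^2$ and $c\ell^2/2=a\ell^3/3$, so ℓ = 0.

Convex functions that converge pointwise on [0,1] to a continuous function converge uniformly. Together with Eq. (13), this gives uniform convergence of the profiles.

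In the limit, σg ≥ 0. Since $\rho''/\rho'=1/x+O(x)$, the operator in Eq. (10) is the radial Laplacian in five dimensions plus lower-order terms with locally bounded coefficients. The function σg is a nonnegative supersolution, and it is not identically zero because $f_\rho\not\equiv0$. By the strong maximum principle it is positive everywhere, including x = 0.

Finally, if c > 0, then c − au ≥ c/2 outside a fixed interval for all late members of the sequence. Comparison with $\pm Ce^{-\nu x}$ in $-u''+(c-au)u=-\mu\rho$ gives the decay estimate. ∎

Thus convexity cannot be lost along the branch issuing from state (7) as long as 0 < λ < 1 and c > 0.

### 3.3. Continuation to large amplitudes

Fix a small δ > 0 and put $G_\delta=\{\delta<\lambda<1-\delta,\ c>\delta\}$. Let X be the space of even continuous functions with norm $\sup e^{\sqrt\delta|x|/2}|v|$. On $X^2\times G_{\delta/2}$ define

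$$T_\mu(u,\psi,\lambda,c)=\Big((c-\partial_x^2)^{-1}(au^2-\mu\psi^2),\ (\lambda-\partial_x^2)^{-1}(u\psi),\ \lambda+\psi(0)-1,\ c+u(0)-1\Big).$$

This map is compact, since it improves both smoothness and decay. Its fixed points are even normalized solitons.

The fixed point (7) is nondegenerate. Indeed, a variation $(v,\phi,\dot\lambda,\dot c)$ at μ = 0 satisfies

$$(c_0-\partial_x^2-2au_0)v=-\dot c\,u_0,\qquad v(0)=0 .$$

The kernel of this operator is spanned by the odd function $u_0'$. Hence v is $\dot c$ times the c-derivative of the KdV soliton $(3c/2a)\,\mathrm{sech}^2(\sqrt c\,x/2)$, and v(0) = 0 forces $\dot c=0$, v = 0. The remaining equation is $(\lambda_0-\partial_x^2-u_0)\phi=-\dot\lambda\psi_0$, with φ(0) = 0. It gives $\dot\lambda=0$, φ = 0.

Let S be the set of fundamental solitons with $(\lambda,c)\in\overline{G_\delta}$. Its parameters are bounded by Eq. (8), so S is compact in $X^2\times\mathbb R^3$ by Lemma 2.

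Suppose that the component of state (7) in S does not meet $\partial G_\delta$. Then it lies in a compact, relatively open subset $S_0\subset S$ that also avoids $\partial G_\delta$. By Lemma 1, $S_0$ has a bounded neighborhood in {μ ≥ 0} whose closure contains no other fixed points. The Leray–Schauder degree of $I-T_\mu$ on the sections of this neighborhood is independent of μ [14]. However, it equals ±1 at μ = 0 and 0 at large μ, which is a contradiction. Therefore

$$\mathcal C\ \text{meets}\ \partial G_\delta\ \text{for every small}\ \delta>0. \tag{14}$$

### 3.4. The tails and the binding energy

**Lemma 3.** *For a fundamental soliton with μ > 0, or a limit with μ > 0 from Lemma 2, the slope $b=\lim_{\rho\to0}f/\rho$ does not belong to [0, ∞).*

*Proof.* Suppose that it does. By Eq. (5),

$$\rho''=2\rho(2\lambda-f-\bar f)=4\lambda\rho-(3b+o(1))\rho^2 .$$

L'Hôpital's rule, applied twice to u/ρ, gives $(4\lambda-c)b=\mu$. Hence b > 0 and c < 4λ. The function $v=u-b\rho$ then satisfies

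$$v''-cv=F\equiv(3-a+o(1))\,b^2\rho^2,$$

and decays faster than $e^{-\sqrt c\,x}$. Consequently,

$$v(x)=\int_x^\infty\frac{\sinh\sqrt c\,(s-x)}{\sqrt c}\,F(s)\,ds,$$

with the kernel s − x if c = 0. So σv < 0 for large x, whereas convexity of σf requires σv ≥ 0. ∎

**Lemma 4.** *A fundamental soliton with μ > 0 has λ > λ₀ if a < 3. If a > 3, it has $u\le u_0$ and λ < λ₀.*

*Proof.* Let $u_*\ge1$ be the maximum of u, attained at $x_*\ge0$. From Eqs. (4) and (5) and $K'=\mu\rho u'$,

$$(K/u^2)'=\mu\rho\,u'(2\bar f-f)/u^3 .$$

Strict convexity of σf gives $\sigma(2\bar f-f)<0$. It also gives u′ < 0 for $x>x_*$ as long as u > 0. Integrating from $x_*$, we find on that interval

$$\sigma\left[(u'/u)^2-\tfrac{2a}3(u_*-u)\right]>0. \tag{15}$$

Recall that −λ is the ground-state eigenvalue of $-\partial_x^2-u$.

If a > 3, then $x_*=0$ and $u_*=1$. Equation (15) gives $u<u_0$ for x ≠ 0, so λ < λ₀.

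If a < 3, then u ≥ 1 for $|x|\le x_*$. Outside this interval, Eq. (15) gives $u>u_*\,\mathrm{sech}^2\theta$, where $\theta=\kappa\sqrt{u_*}\,(|x|-x_*)$. Take the trial function χ equal to 1 inside and to $\mathrm{sech}^k\theta$ outside. Then

$$\int(u\chi^2-\chi'^2)\,dx>\int_{|x|<x_*}\chi^2dx+\lambda_0u_*\int_{|x|>x_*}\chi^2dx\ge\lambda_0\int\chi^2dx,$$

so λ > λ₀. ∎

### 3.5. The ends of the family

We now complete the proof of Theorem 1. By Eq. (3),

$$\frac{\Lambda}{|n(0)|}=2\lambda,\qquad \frac{\Lambda V}{n(0)^2}=2\gamma\lambda c,\qquad \frac V\Lambda=\frac{\gamma c}{2\lambda},\qquad \frac{A^2}{V^2}\propto\frac\mu{c^2},\qquad \frac N{V^{3/2}}\propto\frac{\mu}{c^{3/2}}\int\psi^2dx .$$

All these quantities are continuous on the connected set 𝒞, so they take all intermediate values.

*Part (i).* Here λ ≥ λ₀ > 1/2. Since $\int f^2d\rho\ge\lambda^2$, the right side of Eq. (9) is at most (3 − a)/9. Hence μ is bounded.

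Suppose that c → 0 along a sequence. By Eq. (8), λ stays away from 1, so Lemma 2 gives a limit with c = 0 and μ > 0. In its tail, $u''\le\mu\rho\le C\rho''$. Integrating twice from infinity gives $0\le u\le C\rho$, contrary to Lemma 3.

Thus inf c > 0, and A/V is bounded. Equation (14) then forces $\sup_{\mathcal C}\lambda=1$. Necessity follows from Lemma 4, and the sign of n from Eq. (12).

*Part (ii).* For μ > 0 we have λ < λ₀ < 1/2 and c < c₀. Equation (14) therefore gives $\inf_{\mathcal C}\lambda c=0$, and the range of λc is exactly (0, λ₀c₀). By Eq. (12) and Lemma 3, b < 0. The strictly convex function f thus has exactly one zero in (0,1) and is negative below it.

*Part (iii).* The slope of f at ρ = 1 is

$$s=\frac{u''(0)}{\rho''(0)}=\frac{a-c-\mu}{2(1-\lambda)}\ge1 .$$

Since f lies above its tangent, $\int f^2d\rho\ge1/(3s)$. Suppose that λ → 0 along a sequence. By Eq. (8), along a subsequence $\mu\to\mu_*\le a/3$ and $s\to(a/3+\mu_*)/2\le a/3$. Equation (9) gives

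$$\frac a6-1\ge\frac{a-3}a .$$

For a > 3 this means $a\ge6+3\sqrt2$, that is, $\gamma/\beta\le1-1/\sqrt2$.

In the stated range, therefore, inf λ > 0 and $\inf_{\mathcal C}c=0$. So c/λ covers $(0,4/k^2)$. Moreover, μ ≥ a/3 − c/2, and $\int\psi^2dx$ is bounded below because $p^2<2$. Hence A/V and $N/V^{3/2}$ cover (0, ∞).

*Part (iv).* Denote positive parts by the subscript +. The HF equation gives $|\rho'|\le2|\psi'|\le2\int_0^xu_+$. With Lemma 4,

$$\int_0^1f_+\,d\rho=\int_0^\infty u_+|\rho'|\,dx\le\left(\int_0^\infty u_0\,dx\right)^2=\frac6a .$$

Since |f| ≤ 1, it follows that $\int f^2d\rho\le\int|f|\,d\rho\le12/a-\lambda$. We use this in Eq. (9), together with Eq. (8) and $(1-2\lambda)^2\ge(1-\lambda)(1-3\lambda)$:

$$\frac a6-\frac c4-\frac{a\lambda}2-1\le(a-3)\left(\frac{12}a-\frac53\lambda\right).$$

For a ≥ 78, this implies $c/4\ge a/6-13+36/a>0$. Hence A/V is bounded, $\inf_{\mathcal C}\lambda=0$, and c/λ covers $(4/k^2,\infty)$. ∎

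## 4. Subsonic solitons

We now choose D and A so that λ = μ = 1. The remaining parameters are a and the scaled velocity $c=2V/(\gamma\Lambda)<0$. A soliton is *single-hump* if |U| has one local maximum. No symmetry or convexity is assumed.

**Theorem 2.**

*(i) For γ > β there is no single-hump soliton with V < 0. For γ = β the only ones are the DS solitons.*

*(ii) For each c < 0, the ratios β/γ admitting a single-hump soliton have no finite accumulation point. At each such ratio, the soliton with given V and Λ is unique up to translation and phase.*

*(iii) For every c < 0 outside a discrete, possibly empty, subset of (−∞, 0), there are infinitely many such ratios. At least $(3-o(1))\sqrt r$ of them lie below r, as r → ∞.*

### 4.1. The matching condition

With $q=\psi'/\psi$, Eqs. (2) become

$$\rho'=2q\rho,\qquad q'=1-u-q^2,\qquad u''=cu-au^2+\rho. \tag{16}$$

The equilibrium $(\rho,q,u,u')=(0,1,0,0)$ has eigenvalues ±2 and $\pm i\sqrt{|c|}$. Its unstable manifold is a graph over ρ, analytic in ρ and in the parameters. Let Γ be its branch with ρ > 0.

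Every soliton follows Γ from x = −∞. Indeed, u → 0 implies q → 1 and exponential decay of ρ. For c < 0, K is positive definite near zero. Equations (4) and (5) therefore show that u, u′ and q − 1 also decay exponentially.

On Γ, initially $u\sim\rho/(4-c)>0$. As long as u > 0 and q > 0, we have $q'=-K/\rho<0$ and

$$0<K=\rho(q^2-1+u)<\rho u .$$

This excludes blow-up. It also prevents u from vanishing while q ≥ 0, since at its first zero we would have $0\le K=\rho(q^2-1)<0$.

Furthermore, q reaches zero. Otherwise ρ is increasing and $\int K/\rho\,dx\le1$, so $\int_j^{j+1}u^2/\rho\,dx\to0$ as j → ∞. Let χ ≥ 0 be a fixed smooth bump, translated to [j, j+1]. The LF equation gives

$$\int\chi\rho\,dx=\int\left[(\chi''-c\chi)u+a\chi u^2\right]dx .$$

On this interval, $\rho(j)\le\rho\le e^2\rho(j)$. After division by ρ(j), the right side tends to zero and the left side does not, which is a contradiction.

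Let $x_0$ be the first zero of q. It is simple, so

$$M(a,c)=u'(x_0) \tag{17}$$

is analytic for a > 0, c < 0. If M = 0, reflection about $x_0$ produces a single-hump soliton. Conversely, a single-hump soliton and its mirror image both follow Γ. It is therefore symmetric about its hump, and M = 0. Thus a single-hump soliton exists exactly when M = 0, and it is then unique.

### 4.2. Nonexistence for strong dispersion

On Γ, expand $f=\sum_{j\ge1}f_j\rho^j$. Equation (6) gives $f_1=1/(4-c)$ and, for j ≥ 2,

$$(4j^2-c)f_j=\sum_{i+l=j}(S_{il}-a)f_if_l,\qquad S_{il}=\frac{l(2l+i)}{i+1}+\frac{i(2i+l)}{l+1}. \tag{18}$$

Here $S_{11}=3$, and $S_{il}>i+l\ge3$ for all other pairs. If a = 3, all $f_j$ with j ≥ 2 vanish, which gives the DS soliton. If a < 3, all $f_j$ are positive.

Suppose that a < 3 and M = 0. Then u and ρ are even about $x_0$, and $\rho''(x_0)\ne0$. So f is analytic on the whole interval $[0,\rho_0]$, where $\rho_0=\rho(x_0)$.

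Pringsheim's theorem states that a power series with nonnegative coefficients and a finite radius of convergence is singular at the positive end of that radius [15]. Our series therefore converges at some $\rho_1>\rho_0$.

By Eq. (5), $q(x_0)=0$ means $\sum_i f_i\rho_0^i/(i+1)=1$. We can consequently choose I and 0 < θ < 1 so that

$$L\equiv\theta\sum_{i=1}^I\frac{f_i\rho_1^i}{i+1}>1 .$$

For fixed i, we have $2(S_{i,j-i}-a)/(4j^2-c)\to1/(i+1)$ as j → ∞. All terms in Eq. (18) are positive. Hence, for some J and all j ≥ J,

$$f_j\ge\theta\sum_{i=1}^I\frac{f_i}{i+1}\,f_{j-i}.$$

Multiply by $\rho_1^j$ and sum over j ≥ J. The finite positive number $\Sigma=\sum_{j\ge J}f_j\rho_1^j$ then satisfies Σ ≥ LΣ, which is impossible.

This proves part (i). Part (ii) follows, since M(·, c) is analytic and has no zeros on (0, 3).

### 4.3. An infinite sequence of solitons for weak dispersion

Put α = 1/a, w = au and $z=a\psi/\sqrt{a-1}$. Then

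$$z''=(1-\alpha w)z,\qquad w''=cw-w^2+(1-\alpha)z^2 .$$

Fix the origin of x by $z\sim e^x$ as x → −∞. In these variables, Γ depends continuously on α down to α = 0, where $z=e^x$, and analytically on c.

Setting $w=z+d+y$, with $d=(c-1)/(2-\alpha)$, gives

$$y''+(\omega^2+2d-c+y)\,y=d(c-d),\qquad \omega^2=(2-\alpha)z. \tag{19}$$

Introduce the WKB variables

$$\tau=\int_{-\infty}^x\omega\,dx,\qquad v=\omega^{1/2}y,\qquad Z=(v+iv_\tau)e^{i\tau}.$$

Equation (19) is exactly equivalent to

$$Z'=ie^{i\tau}\left[\frac{d(c-d)}{\omega^{1/2}}-\frac v\omega\left(2d-c+y+\frac{q^2}{16}-\frac{q'}4\right)\right]. \tag{20}$$

Wherever z ≥ 1 and y, q, q′ are bounded, it follows that

$$|Z'|\le Cz^{-1/4}(1+|Z|). \tag{21}$$

*Step 1: at α = 0, Z has a limit $Z_\infty(c)$ as x → ∞.* The quantity $\frac12w'^2-\frac c2w^2+\frac13w^3-z^2w$ vanishes at −∞ and has derivative $-2z^2w$. As in subsection 4.1, w therefore stays positive and exists for all x.

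Since d < 0, the function Y = y/z exceeds −1. In the variable $s=2e^{x/2}$, it obeys

$$Y_{ss}+\frac5sY_s+2Y+Y^2=F\equiv\frac{4(c^2-1)}{s^4}.$$

Let $E=\frac12Y_s^2+Y^2+\frac13Y^3+3YY_s/s$. For large s, E is at least a positive multiple of $Y^2+Y_s^2$. Differentiation gives

$$E_s=-\frac2sY_s^2-\frac3s(2Y^2+Y^3)-\frac{18}{s^2}YY_s+F\left(Y_s+\frac{3Y}s\right).$$

Because $3(2+Y)\ge4(1+Y/3)$ for Y > −1, we obtain

$$(s^4E)_s\le Cs^{-2}(1+s^4E).$$

Thus $Y=O(s^{-2})$, so y is bounded. Equation (21) and Gronwall's inequality give the limit.

*Step 2: the zeros of $Z_\infty(c)$ are discrete.* At α = 0, the right side of Eq. (20) is a polynomial in Re Z, Im Z and c, with coefficients $O(e^{-x/4})$. By contraction, there is exactly one solution on [R, ∞) that tends to zero, and it is analytic in c. One value of R serves for any compact interval of c.

The equality $Z_\infty(c)=0$ says that this solution agrees with Γ at x = R. This is an analytic condition on c. It fails at c = −1, where the decaying solution is Z ≡ 0. That solution corresponds to $w=e^x-1$, which does not lie on Γ. The zeros therefore cannot accumulate in (−∞, 0).

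*Step 3: $Z(x_0)\to Z_\infty(c)$ as α → 0.* Take R large and then α small. Then $x_0>R$, Z(R) is close to $Z_\infty$, and |y(R)| < 1. Also, y is bounded on (−∞, R] uniformly in α.

Let $[R,x_1]\subset[R,x_0]$ be the maximal interval on which |y| ≤ 1, and put ζ = αz. For $x\le x_1$ we have $u=\zeta+O(\alpha)$. Equations (5) and (16) give

$$q^2=1-\tfrac23\zeta+O(\alpha),\qquad q'=-\tfrac13\zeta+O(\alpha). \tag{22}$$

In particular, ζ ≤ 2, and q ≥ 1/2 while ζ ≤ 1. Once ζ ≥ 1, we have q′ ≤ −1/4, so this last stage has length at most 4. Hence

$$\int_R^{x_1}z^{-1/4}dx\le8\,z(R)^{-1/4}+4\alpha^{1/4}.$$

The constant in Eq. (21) can be taken independent of R and of small α. So Z changes arbitrarily little on $[R,x_1]$. Then $|y|\le\omega^{-1/2}|Z|<1$ throughout this interval, which forces $x_1=x_0$ and proves the claim.

*Step 4: counting zeros of M.* Since z′ = ω′ = 0 at $x_0$,

$$M=\alpha\,\omega^{1/2}\,\mathrm{Im}\left(Ze^{-i\tau}\right)\Big|_{x=x_0}. \tag{23}$$

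By Eq. (22), $\zeta(x_0)\to3/2$. Also $\zeta'(x_0)=0$ and $\zeta''=(1-\zeta+O(\alpha))\zeta$. Thus $\zeta(x_0-x)\to\frac32\,\mathrm{sech}^2(x/2)$ for x ≥ 0, with the uniform bound $Ce^{-x/2}$ from Step 3. Dominated convergence yields

$$\tau(x_0)\sim\sqrt{3a}\int_0^\infty\mathrm{sech}\frac x2\,dx=3\pi\sqrt{\beta/\gamma}.$$

If $Z_\infty(c)\ne0$, the phase $\tau(x_0)-\arg Z(x_0)$ is continuous for large a and has the same asymptotics. Each time it passes a multiple of π, Eq. (23) gives a zero of M. This proves part (iii). ∎

## 5. Conclusion

The two approximate families of Ref. [3] have different exact counterparts.

The supersonic approximation describes the beginning of a global two-parameter family, whose existence interval is given by Theorem 1. The positive LF tails found numerically in Ref. [3] are present throughout this family for γ < β, and absent for γ > β.

The quasi-adiabatic approximation predicts a subsonic pulse for every $V<-2\gamma\Lambda/5$. By Theorem 2, exactly localized single-hump pulses occupy only a set of measure zero in the (a, c) plane. The DS value β/γ = 1 is the smallest admissible ratio. Except possibly at isolated scaled velocities, it is the first of infinitely many.

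Several questions remain open. We have not proved uniqueness within the supersonic family, nor addressed dynamical stability. For $1/26<\gamma/\beta\le1-1/\sqrt2$, Theorem 1(ii) gives the full range of $\Lambda V/n(0)^2$, but does not decide whether V or Λ vanishes at its end. We also do not know whether the exceptional set in Theorem 2(iii) is empty.
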